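\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-1}
\usepackage{bm}
\begin{document}

\title{Exact Strong-Coupling Boundary of the Fractionally Quantized Berry Phase
in an Anisotropic Kagome Magnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $Z_3$ Berry phase of the anisotropic spin-1/2 XXZ model on the Kagome lattice,
computed for up to 27 spins by T. Kawarabayashi et al.\
[J. Phys. Soc. Jpn. 88, 045001 (2019)], is determined analytically in arbitrarily
large systems. On every $L\times L$ torus with $L=6,9,\dots$, it is proved to be
$2\pi/3$ on the triangles with the stronger Ising coupling and zero on the others,
outside a window around the isotropic line whose width is $O(J_{xy}^2/J_z)$ at fixed $L$.
The critical anisotropy in the Ising limit is thus exactly one at all these sizes,
although the untwisted ground state becomes independent of the anisotropy.
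Deep in the tripartite entangled plaquette phase, the same values are proved with a
gap that is uniform in the size and in the twist.
\end{abstract}

\maketitle

The Berry phase\cite{Berry} of a local twist is quantized by symmetry, and it detects
entangled clusters in states that have no local order parameter.\cite{Hatsugai,HM}
Its fractional versions have been applied to SU($N$) chains\cite{KMH} and to
higher-order topological phases.\cite{KYH,AMH}
For interacting systems in two dimensions, however, its value has usually been
inferred from decoupled limits and from small clusters.

An example is the anisotropic XXZ magnet on the Kagome lattice at 1/3 of the
saturation magnetization. Monte Carlo simulations find two tripartite entangled
plaquette (W) phases, separated by a ferromagnet and a valence-bond solid.\cite{CCM}
Kawarabayashi, Ishii, and Hatsugai\cite{KIH} diagonalized systems of 12 and 27 spins
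and found that a $Z_3$ Berry phase jumps from $0$ to $2\pi/3$ as the anisotropy grows.
The jump lies closer to the isotropic line than the Monte Carlo boundary, and they
suggested the small size as the reason. On the other hand, numerical work on ladders
shows that a local Berry phase can jump without a bulk transition.\cite{CMM}
In the present paper, we locate the jump exactly at strong coupling for arbitrarily
large tori, where it turns out to stay on the isotropic line. The main step is a
theorem of Lee--Yang type for the quantum dimer model with complex amplitudes.
We also prove the value $2\pi/3$ in a region of couplings that is independent of the size.

We consider $L\times L$ unit cells with periodic boundary conditions and the Hamiltonian
$$
 H=\sum_{\langle i,j\rangle}\left[-J_{xy}(S_i^xS_j^x+S_i^yS_j^y)+J_z^aS_i^zS_j^z\right],
$$
where $J_{xy}>0$, $J_z^a\ge0$, and $a=u$ ($d$) on the up (down) triangles.
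We regard $n_i=S_i^z+1/2$ as a boson number and fix $\sum_in_i=L^2$.
Up to a constant,
\begin{equation}
 H=V+\frac{J_z^u}{2}\sum_{\triangle}(N_\triangle-1)^2
    +\frac{J_z^d}{2}\sum_{\triangledown}(N_\triangledown-1)^2 ,
 \label{H}
\end{equation}
where $V$ is the hopping with amplitude $-t=-J_{xy}/2$, and
$N_\triangle,N_\triangledown$ count the bosons on a triangle.

Following Ref.~\onlinecite{KIH}, we choose an up triangle with sites $j=1,2,3$
(mod 3) and replace its hopping by
$-t\sum_j(e^{i\theta_j}S_j^+S_{j+1}^-+{\rm h.c.})$, with $\theta_3=-\theta_1-\theta_2$.
The Berry phase of the ground state is
$i\gamma_u=\int_C\langle\psi|\nabla_\Theta\psi\rangle\cdot d\Theta$, where
$\Theta=(\theta_1,\theta_2)$ runs along the path $C$ from $(0,0)$ through
$G=(2\pi/3,2\pi/3)$ to $(2\pi,0)$.
The phase $\gamma_d$ is defined likewise on a down triangle. By inversion, it is
$\gamma_u$ with $J_z^u$ and $J_z^d$ exchanged.

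Let $R$ be the lattice rotation that takes site $j$ to $j+1$. It maps the first leg
of $C$ onto the reversed second leg. If $\psi$ is parallel transported along the
first leg, then so is $R\psi$ along the second. Hence $e^{i\gamma_u}$ is the ratio of
the eigenvalues of $R$ at $G$ and at $0$, a relation of a familiar
kind.\cite{SSR,MISW} At $\Theta=0$ the ground state is unique and positive by the
Perron--Frobenius theorem, so that
\begin{equation}
 R|\psi(G)\rangle=e^{i\gamma_u}|\psi(G)\rangle .
 \label{R}
\end{equation}
This gives the Berry phase of Ref.~\onlinecite{KIH} whenever that phase is defined.
We use it as the definition if levels happen to cross elsewhere on $C$.
Below, a stated value of $\gamma_{u,d}$ includes the assertion that the ground state
at $G$ is unique.

Consider first the extreme case $J_z^u\to\infty$, in which $H$ reduces to its
projection on the states with all $N_\triangle=1$. The untwisted projection has a
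unique positive ground state for every $J_z^d$. A twist of a down triangle drops out.
A twist of an up triangle is conjugation by
$U(\Theta)=e^{i(\theta_1n_1-\theta_2n_3)}$, and with $\omega=e^{2\pi i/3}$,
\begin{equation}
 RU(G)R^\dagger=\omega^{n_1+n_2+n_3}U(G)=\omega U(G).
 \label{U}
\end{equation}
By continuity and compactness, $(\gamma_u,\gamma_d)=(2\pi/3,0)$ for all sufficiently
large $J_z^u/t$, if $L$ is fixed and $J_z^d/t$ stays in a bounded interval.

For finite couplings we prove the following two statements.

(A) \emph{For each $L=6,9,12,\dots$ there is a constant $K_L$ such that}
\begin{equation}
 (\gamma_u,\gamma_d)=
 \begin{cases}
 (2\pi/3,0), & (J_z^u)^2-(J_z^d)^2>K_LJ_{xy}^2,\\
 (0,2\pi/3), & (J_z^d)^2-(J_z^u)^2>K_LJ_{xy}^2.
 \end{cases}
 \label{A}
\end{equation}

(B) \emph{There are constants $c_1,c_2>0$ such that, for all $L\ge3$,
$J_z^d\le c_1J_{xy}$ and $J_z^u\ge c_2J_{xy}$, the ground state is unique with a gap
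of at least $J_{xy}$ for every twist of either triangle, and
$(\gamma_u,\gamma_d)=(2\pi/3,0)$.}

We begin with (A), in whose proof all constants may depend on $L$.
The centers of the hexagons form a triangular lattice $\Lambda$, whose edges are the
Kagome sites and whose faces are the triangles. The Ising terms of Eq.~(\ref{H})
vanish when each face has one occupied edge, that is, on the dimer coverings $D$ of
the dual honeycomb lattice. Let $p_j$ be the hexagon containing the twisted bond
$(j,j+1)$. We orient $\Lambda$ so that every face is a directed cycle and the edge
$j+1$ points toward $p_j$. Let $F_p$ move three bosons from the incoming to the
outgoing edges at $p$, and give zero if this is impossible.

Let $P$ project on the dimer coverings, let $Q$ be the inverse of the Ising part on
their complement, and put $J_<=\min(J_z^u,J_z^d)$. Since $PVP=0$ and
$\|Q\|\le1/J_<$, the Schrieffer--Wolff transformation\cite{BDL} converges for small
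$t/J_<$, uniformly in $J_z^u/J_z^d$. It preserves the symmetries and gives
\begin{align*}
 H_{\rm eff}={}&-PVQVP+PV(QV)^2P-PV(QV)^3P\\
 &+\tfrac12\{PVQ^2VP,PVQVP\}+O(t^5/J_<^4).
\end{align*}

The diagonal elements of the displayed terms are constant. A closed sequence of at
most four hops encloses no flux, because $\sum_j\theta_j=0$. It involves at most four
honeycomb edges, so each connected piece lifts faithfully to the covering tree, on
which all dimer coverings are equivalent. The number and the denominators of the
connected sequences are therefore independent of $D$. The disconnected sequences are
counted by subtracting the touching pairs of two-hop processes from all pairs, so
the same holds for them.

Off the diagonal, four hops change at most eight sites. For $L\ge6$, the only
honeycomb loops that short are the hexagons. A hexagon is flipped by three hops along
its up bonds or by three hops along its down bonds. There are $3!$ orderings, and both
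denominators are $J_z^d$ in the first case and $J_z^u$ in the second. At fourth order,
one of the three hops is replaced by two hops through the empty third site of its
triangle. This leaves the phase unchanged, and the denominators are again multiples of
$J_z^d$ alone or of $J_z^u$ alone, independent of the rest of $D$.
Thus $H_{\rm eff}={\rm const}+H_D+O(t^5/J_<^4)$ with
\begin{equation}
 H_D=-\sum_p(g_pF_p+g_p^*F_p^\dagger).
 \label{HD}
\end{equation}
Here $g_{p_j}=g_ue^{i\theta_j}+g_d$, all other $g_p$ equal $g_u+g_d$, and
\begin{equation}
 g_u=\frac{6t^3}{(J_z^d)^2}+\frac{\kappa t^4}{(J_z^d)^3},\quad
 g_d=\frac{6t^3}{(J_z^u)^2}+\frac{\kappa t^4}{(J_z^u)^3},
 \label{g}
\end{equation}
with a number $\kappa>0$ whose value is not needed.
Without the twist, the third-order form of $H_D$ is known.\cite{CKK}

We next recall the height description of dimers.\cite{Thurston}
The function $\eta=1/3-n$ on the oriented edges is closed, meaning that its sum
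around every face is zero. Its sums along cycles, called periods, depend only on
their homology. All straight lines of $\Lambda$ in direction $\mu=1,2,3$ therefore carry
the same number $k_\mu$ of bosons, and $k_1+k_2+k_3=L$. The flips conserve the sector
$\bm k$. If some $k_\mu=0$, no flip is possible and $H_D=0$. We call the other
sectors interior.

Let $\bm e$ denote any permutation of $(1,-1,0)$. Two coverings differ on disjoint
honeycomb loops, along each of which the dimers can be shifted separately.
Disjoint noncontractible loops on a torus are parallel and primitive. Hence, if the
two sectors differ by $r\bm e$, at least $r$ of the loops change the sector by $\bm e$.
Starting from the permutations of $(L,0,0)$, we see that every sector is nonempty.

In an interior sector, $h_q-h_p=k_\mu/L-n_{pq}$, for an edge $p\to q$ in direction
$\mu$, defines a single-valued height up to a constant. The flip $F_p$ raises $h_p$ by one.
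If $h'-h$ is a nonnegative integer function, then $h'$ can be reached from $h$ by
raising flips. To see this, choose $p$ with the smallest $h_p$ among the maximizers of
$h'-h$. If $p$ cannot be raised, then $h_p-h_q$ has the larger of its two allowed
values for some neighbor $q$. This value is positive, so $q$ is a maximizer with a
smaller height, a contradiction. In particular the sector is connected, and there is
a cycle of flips that raises every hexagon once.

Write $g_p=|g_p|e^{i\varphi_p}\ne0$ and fix a hexagon $o$. In an interior sector, the
unitary $\exp[i\sum_p\varphi_p(h_p-h_o)]$ brings $H_D$ to the form
$$
 {\cal H}(z)=-\sum_{p\ne o}|g_p|(F_p+F_p^\dagger)-|g_o|(zF_o+z^{-1}F_o^\dagger),
$$
with $z=e^{i\Phi}$ and $\Phi=\sum_p\varphi_p$. Its spectrum is even and periodic in
$\Phi$. Its lowest eigenvalue $E_{\bm k}(\Phi)$ is negative, since the trace is zero,
and it satisfies
\begin{equation}
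 E_{\bm k}(\Phi)>E_{\bm k}(0)\quad\text{for } e^{i\Phi}\ne1 .
 \label{dia}
\end{equation}
The weak inequality follows on replacing a wave function by its modulus. Equality
would make that modulus the Perron--Frobenius vector, and would require a trivial
phase around the cycle just found.

We need two further properties, which hold for arbitrary moduli $|g_p|>0$.

(i) \emph{For $|\Phi|<\pi$, the eigenvalue $E_{\bm k}(\Phi)$ is simple, and its gap
within the sector is at least $c(\pi-|\Phi|)$ for some $c>0$.}

(ii) \emph{If $\bm k\pm\bm e$ are interior, then for every real $\Phi$,}
\begin{equation}
 E_{\bm k+\bm e}(0)+E_{\bm k-\bm e}(0)\ge2E_{\bm k}(\Phi).
 \label{convex}
\end{equation}

Both follow from an identity for two replicas. It adapts to complex weights the
cluster swapping used for random surfaces.\cite{Sheffield,Lammers}
A circuit $M(z)$ is any finite product of gates $1+xF_p$ and $1+xF_p^\dagger$, where
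$x>0$ may depend on the gate, and where $F_o$ and $F_o^\dagger$ carry the factors $z$
and $z^{-1}$. We now allow any complex $z\ne0$. A matrix element of $M$ is a sum
$\sum wz^\nu$ over histories, where $w$ is the product of the $x$'s of the gates that
flip, and $\nu$ is the net number of raisings at $o$.

We draw the histories on a graph $X$, whose bottom layer is $\Lambda$. For a gate at
$p$, we add a copy $p'$, a vertical edge $p\to p'$, and edges joining $p'$ to the six
current neighbors $q$ of $p$. Replacing $p$ by $p'$ gives the next layer. The faces of
$X$ are the triangles of all layers and the triangles $pp'q$. We put $\eta=1/3-n$ on
each layer. On a vertical edge, $\eta$ is the change of height, which lies in
$\{0,1\}$ or $\{0,-1\}$ according to the gate. Each edge then has two allowed values
differing by one, and the histories are exactly the closed functions with allowed
values. The weight $w$ is a product over edges, and $\nu(\eta)$ is the sum along the
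vertical edges at $o$. Any cycle can be pushed across faces into any layer, so the
periods of a closed function can be read on any layer.

For two histories, $\delta=\eta_1-\eta_2$ is closed and takes the values $0,\pm1$.
Each face therefore has zero or two edges with $\delta\ne0$. We call two such edges
adjacent if they share a face, and call a connected class $\Gamma$ a cluster.
The restriction $\delta_\Gamma$, extended by zero, is closed. Swapping $\eta_1$ and
$\eta_2$ on $\Gamma$ thus gives two histories with the same clusters and the same
product of weights $w$. Moreover,

$(*)$ \emph{either $\delta_\Gamma$ has a period equal to one, or it is the gradient of
a function $\chi$ with values in $\{0,1\}$.}

Indeed, orient the edges of $\Gamma$ so that $\delta=+1$. Two adjacent edges share
their tail or their head, and their other ends are joined by an edge outside $\Gamma$.
After the edges of $\Gamma$ are deleted, all tails lie in one component of $X$ and all
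heads lie in one component. There are no others, since $X$ is connected. If the two
coincide, some cycle uses exactly one edge of $\Gamma$. Otherwise $\chi$ is the
indicator of the component of the heads.

Now take histories $D_1\to D_1'$ and $D_2\to D_2'$ in either of two cases:
(a) $D_1=D_2$, and $D_1',D_2'$ differ by one flip;
(b) $D_1'=D_2'$, and $D_1,D_2$ differ on exactly two noncontractible loops.
In both cases $\delta$ vanishes on a whole layer, so every cluster has zero periods.
It follows that all the disagreeing edges of the bottom and top layers belong to a
single cluster $\Gamma$.

Fix $\Gamma$ with its signs, which fixes both histories on $\Gamma$. Let
$Z_\Gamma(z)=\sum wz^\nu$ run over the second histories with these values. Adding
$\delta_\Gamma$ maps them bijectively onto the corresponding first histories, and
multiplies $w$ by a constant $w_\Gamma>0$. Conversely, every pair taken from these two
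sets has $\Gamma$ as a cluster, since the third edge of any face meeting $\Gamma$ is
forced to agree. Therefore
\begin{equation}
 \langle D_1'|M|D_1\rangle\langle D_2'|M|D_2\rangle^*
 =\sum_\Gamma w_\Gamma|Z_\Gamma(z)|^2z^{\nu(\delta_\Gamma)} .
 \label{replica}
\end{equation}
By $(*)$, $\nu(\delta_\Gamma)=\chi(o_{\rm top})-\chi(o_{\rm bottom})$.
On one of these two layers $\chi$ is fixed by the given coverings, and on the other
it is the constant $0$ or $1$. The right side of Eq.~(\ref{replica}) is thus a
nonnegative combination of just two consecutive powers of $z$.

It follows that \emph{a matrix element of a circuit either has no histories or has no
zeros in $|\arg z|<\pi$}. We use induction on the number of gates, in the spirit of
Heilmann and Lieb.\cite{HL} After one more raising gate at $p$, a matrix element is
unchanged or becomes $Y_1+xz^{r}Y_2$. Here $Y_j=\langle D_j'|M|D\rangle$,
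$|D_1'\rangle=F_p|D_2'\rangle$, and $r=1$ if $p=o$ and $r=0$ otherwise.
Only the case $Y_1Y_2\ne0$ needs an argument. This is case (a), with
$\chi(o_{\rm top})=r$, so $Y_1/(z^rY_2)$ is a nonnegative combination of $1$ and
$z^{-1}$. It cannot equal $-x$. For a lowering gate, $\chi(o_{\rm top})=1-r$, and
$Y_1/(z^{-r}Y_2)$ is a nonnegative combination of $1$ and $z$. This completes the
induction. By the Trotter formula and the theorem of Hurwitz,
\begin{equation}
 \langle D|e^{-\beta{\cal H}(e^{i\Phi})}|D\rangle\ne0
 \quad\text{for } |{\rm Re}\,\Phi|<\pi,\ \beta>0 .
 \label{LY}
\end{equation}

We deduce (i) through the usual link between zeros and competing
eigenvalues.\cite{Sokal} An analytic family of Hermitian matrices has analytic
eigenvalues and eigenprojections.\cite{Kato} Thus ${\cal H}=\sum_r\epsilon_rP_r$, with
distinct holomorphic functions $\epsilon_r(\Phi)$, in a thin complex rectangle around
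$[-\pi,\pi]$. Let $\Omega$ be the part of the rectangle with $|{\rm Re}\,\Phi|<\pi$,
and let $r=0$ label the branch that is lowest at $\Phi=0$. The projection $P_0$ has
rank one, and $\langle D|P_0|D\rangle>0$ at $\Phi=0$.

By Eq.~(\ref{LY}), the functions
$f_\beta=\beta^{-1}\log|\langle D|e^{-\beta{\cal H}}|D\rangle|$ are harmonic in
$\Omega$. They are uniformly bounded above, and they tend to $-{\rm Re}\,\epsilon_0$
near $\Phi=0$ as $\beta\to\infty$. By Harnack's theorem and unique continuation, they
do so throughout $\Omega$. Given $r\ne0$, choose $D$ with
$\langle D|P_r|D\rangle\not\equiv0$. Outside a discrete set the exponents are
distinct and this coefficient is nonzero, so
$\limsup f_\beta\ge-{\rm Re}\,\epsilon_r$. Hence
${\rm Re}(\epsilon_r-\epsilon_0)\ge0$ in $\Omega$, and the minimum principle makes
the inequality strict. If $\epsilon_r-\epsilon_0$ vanishes at $\Phi=\pm\pi$, the zero
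is simple, because near a multiple zero the real part takes both signs in any half
disk. This proves (i).

For (ii), take coverings $D_\pm$ in the sectors $\bm k\pm\bm e$ that differ on exactly
two loops $\ell_1,\ell_2$, each of which changes the sector by $\bm e$. Let $D_j$ be
$D_-$ shifted along $\ell_j$. Both lie in the sector $\bm k$, and
$h(D_1)-h(D_2)$ can be taken to be the indicator of an annulus $A$ between the loops.
Let $M'$ be the circuit of raising gates at the points of $A$, with $x=1$, in an order
that can take $D_2$ to $D_1$.

Consider two histories $D_+\to D_+$ and $D_-\to D_-$ of a circuit $M$. A cluster
containing both bottom loops would have even periods, not all zero, contrary to $(*)$.
The two loops thus lie in different clusters. Each of these has nonzero periods, so
each contains exactly one of the two top loops. Swapping on the cluster of the bottom
loop $\ell_2$ gives histories that start at $D_1,D_2$ and end at $D_1,D_2$ in some
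order. We continue them through $M'$ so that both end at $D_1$. This is an injective,
weight-preserving map into the pairs of case (b) for the circuit $M'M$.

For a pair in the image, $\Gamma$ touches the bottom layer. It also touches the top
layer, since it contains the loops in the last layer of $M$, and $M'$ does not replace
the vertices outside $A$. The difference of two histories in $Z_\Gamma$ vanishes on
the bottom layer, so it is a gradient. Its potential is constant on the bottom layer,
on $\Gamma$, and on the top layer, with the same constant on all three. All terms of
$Z_\Gamma$ therefore have the same $\nu$, and $|Z_\Gamma(e^{i\Phi})|=Z_\Gamma(1)$.

We apply to Eq.~(\ref{replica}) the inequality
$|y+y'e^{i\Phi}|\ge(y+y')\cos(\Phi/2)$ for $y,y'\ge0$, and then keep only these
clusters. For $|\Phi|<\pi$ and $z=e^{i\Phi}$, this gives
$$
 \cos\frac\Phi2\prod_\pm\langle D_\pm|M(1)|D_\pm\rangle
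 \le\prod_{j=1,2}|\langle D_1|M'(z)M(z)|D_j\rangle| .
$$
Let $M$ tend to $e^{-\beta{\cal H}}$. The right side is then at most
$\|M'\|^2e^{-2\beta E_{\bm k}(\Phi)}$. By the Perron--Frobenius theorem, the left side
is at least a positive constant times
$e^{-\beta[E_{\bm k+\bm e}(0)+E_{\bm k-\bm e}(0)]}$.
Letting $\beta\to\infty$ proves Eq.~(\ref{convex}), and continuity extends it to
$\Phi=\pi$.

We now return to the amplitudes (\ref{g}) at $\Theta=0$ or $G$. Their moduli are
invariant under the reflections of the twisted triangle, so $E_{\bm k}(0)$ is
symmetric in $k_1,k_2,k_3$. By Eq.~(\ref{convex}), it is also convex along each
direction $\bm e$. If $k_\mu\ge k_{\mu'}+2$, moving one unit from $k_\mu$ to
$k_{\mu'}$ therefore cannot raise it. Such moves take any interior sector to
$\bm m=(L/3,L/3,L/3)$, and the last one starts from some $\bm m+\bm e$. Using
Eq.~(\ref{convex}) with flux for the last move, we obtain
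$$
 E_{\bm k}(0)\ge E_{\bm m+\bm e}(0)\ge\max_\Phi E_{\bm m}(\Phi),\qquad \bm k\ne\bm m .
$$
Hence $E_{\bm k}(\Phi)>E_{\bm m}(\Phi)$ for all $\Phi$. Strictness comes from
Eq.~(\ref{dia}), applied to $\bm k$ if $e^{i\Phi}\ne1$ and to $\bm m$ otherwise.
The sectors with some $k_\mu=0$ have energy zero and also lie higher.
The ground state of $H_D$ is thus in the sector $\bm m$.

Put $s=(g_u-g_d)/(g_u+g_d)$. At $G$ we have
\begin{equation}
 \frac{g_{p_j}}{g_u+g_d}=e^{i\pi/3}\,\frac{1+i\sqrt3\,s}{2},\quad
 \Phi=\pi+3\arctan\sqrt3\,s .
 \label{flux}
\end{equation}
As $s$ goes from $-1$ to $1$, the flux goes from $0$ to $2\pi$, and it equals $\pi$
only on the isotropic line $s=0$. Near that line the moduli change only by $O(s^2)$.
By (i) and compactness, $H_D$ has a unique ground state with a gap of at least
$c'|s|(g_u+g_d)$, where $c'>0$, for all $0<|s|\le1$. The eigenvalue of $R$ is
therefore constant on each side of $s=0$. It is $1$ at $s=-1$, where the twist drops
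out. It is $\omega$ at $s=1$, where the twist is conjugation by $U(G)$ and
Eq.~(\ref{U}) applies.

It remains to include the remainder of $H_{\rm eff}$, which is $O(t^2/J_<^2)$ relative
to $g_u+g_d$. With $\Delta=|(J_z^u)^2-(J_z^d)^2|$, Eq.~(\ref{g}) gives
$|s|\ge\Delta/(\Delta+2J_<^2)$. If both $\Delta$ and $J_<^2$ exceed $Kt^2$, then
$|s|\ge Kt^2/(3J_<^2)$. For large $K$ the remainder cannot close the gap, so
$\gamma_u=2\pi/3$ for $J_z^u>J_z^d$ and $\gamma_u=0$ for $J_z^u<J_z^d$.
If instead $J_<^2\le Kt^2$, a sufficiently large $\Delta/t^2$ puts us in the extreme
case treated after Eq.~(\ref{U}), or in its image under inversion. This proves (A).

The argument also determines the untwisted ground state. At $\Theta=0$, the anisotropy
enters $H_D$ only through the overall factor $g_u+g_d$. As $J_</J_{xy}\to\infty$, the
ground state of $H$ therefore tends to the unique ground state of
$-\sum_p(F_p+F_p^\dagger)$, whatever the ratio $J_z^u/J_z^d$. Numerical studies
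identify this state as a plaquette valence-bond solid.\cite{MSC,SMB}
The two Berry phases in Eq.~(\ref{A}) thus occur with the same limiting ground state.

We turn to (B). The hopping between unit cells is as large as the hopping inside
them, so it is not a weak bounded perturbation of the W states. We use the method of
Kirkwood and Thomas\cite{KT,DK} with a weighted norm; relatively bounded perturbations
of translation-invariant systems were treated by Yarotsky.\cite{Yarotsky}
We allow all particle numbers in Eq.~(\ref{H}) and write it, up to a constant, as
$H_0+\sum_bv_b$. Here $H_0$ contains the up triangles, or cells, and $v_b$ is the
hopping plus $J_z^dn_in_j$ on a down bond $b$. Six such bonds meet each cell.
For any twist, a neutral cell ($N_\triangle=1$) has energies $0,3t,3t$, measured from
its W state. A charged cell ($N_\triangle\ne1$) has energy at least $J_z^u/2$, which we
take to exceed $3t$.

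Let $\sigma$ run over a product eigenbasis of $H_0$ with definite $N_\triangle$.
We write $\varepsilon(\sigma)$ for the energy and $q(\sigma)$ for the number of charged
cells, and $y\in\sigma$ if the cell $y$ is excited. We identify $\sigma$ with the
operator $\bigotimes_{y\in\sigma}|\sigma_y\rangle\langle W|$ that creates it from the
product $|0\rangle$ of W states. These operators commute, and overlapping ones
multiply to zero. For $0<\lambda\le1$, the norm
$\|\sum c_\sigma\sigma\|=\sum|c_\sigma|\lambda^{q(\sigma)}$ is submultiplicative.
Let $\Pi_b$ project on the states with a charged cell at an end of $b$. A hop between
two neutral cells charges both, so
$$
 \|v_b\psi\|\le\alpha\|\psi\|+\alpha'\|\Pi_b\psi\|,
$$
where $\alpha=a_0(J_z^d+\lambda^2t)$, $\alpha'=a_0t/\lambda^2$, and $a_0$ is a
numerical constant. We choose $\lambda$ and $c_1$ so that $\alpha\le t/72$, and then
$c_2$ so that $\alpha'/J_z^u\le1/216$.

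Let ${\cal B}$ be the set of number-conserving $T=\sum_{\sigma\ne0}T_\sigma\sigma$ with
$\sum_{\sigma\ni y}\varepsilon(\sigma)\|T_\sigma\sigma\|\le t/2$ for every $y$.
Only the part $T_b$ that touches $b$ enters $\tilde v_b=e^{-T}v_be^T$. It satisfies
$\|T_b\|\le1/3$ and $\|\Pi_bT_b\|\le2t/J_z^u$. Since $e^{2/3}<2$,
$$
 \|\tilde v_b|0\rangle\|\le2\alpha+4\alpha't/J_z^u\le t/18 .
$$
The commutator $[\tilde v_b,\sigma]$ vanishes unless $b$ touches $\sigma$. The same
estimate bounds its action on $|0\rangle$ by $(t/9)\|\sigma\|$, plus
$2\alpha'\|\sigma\|$ if $b$ touches a charged cell of $\sigma$. At most
$\varepsilon/3t$ cells are excited and at most $2\varepsilon/J_z^u$ are charged, so
\begin{equation}
 \sum_b\|[\tilde v_b,\sigma]|0\rangle\|\le\tfrac13\varepsilon(\sigma)\|\sigma\| .
 \label{comm}
\end{equation}

Consider the map $T\mapsto-H_0^{-1}\sum_b\tilde v_b|0\rangle$, with the component
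along $|0\rangle$ omitted. In the sum that defines ${\cal B}$ at a cell $y$, the six
bonds at $y$ contribute at most $t/3$. For the other bonds, write $T=T'+T''$, where
$T''$ contains the terms with $y\in\sigma$. The part of $\tilde v_b|0\rangle$ that
excites $y$ is $[e^{-T'}v_be^{T'},T'']|0\rangle$. By Eq.~(\ref{comm}) for
$T'\in{\cal B}$, these bonds contribute at most $t/6$. The map thus sends ${\cal B}$
into itself, and it has a fixed point by Brouwer's theorem.

At the fixed point, $e^T|0\rangle$ is an eigenvector with $L^2$ bosons and some energy
$E$, and
$$
 (e^{-T}He^T-E)\sigma|0\rangle
 =\varepsilon(\sigma)\sigma|0\rangle+\sum_b[\tilde v_b,\sigma]|0\rangle .
$$
By Eq.~(\ref{comm}) and Gershgorin's theorem for columns, all other eigenvalues exceed
$E$ by at least $\frac23\cdot3t=J_{xy}$. This gap stays open as $J_z^u\to\infty$, so
the Berry phases equal those of the extreme case. This proves (B).

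In summary, we have determined the $Z_3$ Berry phase of the anisotropic Kagome magnet
in systems of arbitrarily large size. Statement (B) establishes the value $2\pi/3$ in the
thermodynamic limit deep in the W phase, with constants that we have not optimized.
Statement (A) confines the intermediate region of Ref.~\onlinecite{KIH}, on every torus
with $L=6,9,\dots$, to $|J_z^u-J_z^d|\le K_LJ_{xy}^2/(J_z^u+J_z^d)$. The jump comes from
the interference of the two ways to flip a hexagon, and the limiting untwisted ground
state does not change across it. In the Ising limit, therefore, enlarging the system
does not turn the Berry-phase boundary into the boundary of the W phase.
Two points remain open. We have not bounded $K_L$, so (A) does not cover
$L\to\infty$ at fixed couplings. Also, in (A) the gap is proved at $0$ and $G$, which
fixes the Berry phase, but accidental crossings elsewhere on $C$ are not excluded.

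\end{document}
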